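# Parametrizations of unipotent representations: classification and uniqueness

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Consider a split simple group $G$ over a finite field $F_q$ and a family $c$ of irreducible representations of its Weyl group. Lusztig [L84] attaches to $c$ a finite group $\mathcal G_c$ and a set $\mathcal U_c$ of unipotent representations of $G(F_q)$, indexed by $M(\mathcal G_c)$. Here $M(\Gamma)$ consists of the conjugacy classes of pairs $(g,\rho)$ with $g\in\Gamma$ and $\rho\in\operatorname{Irr}Z_\Gamma(g)$. We write $A$ for the Fourier transform on $\mathbf C[M(\Gamma)]$.

In [L22] Lusztig gives a second indexing of $\mathcal U_c$. He defines a set $\breve{\mathbf H}_c$ of pairs $H\lhd H'$ of subgroups of $\mathcal G_c$, which are essentially pairs of left cell representations. Each pair gives a linear map $\mathbf s_{H,H'}:\mathbf C[M(H'/H)]\to\mathbf C[M(\mathcal G_c)]$. For each pair he chooses a list of *primitive* vectors $p\in\mathbf C[M(H'/H)]$.

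By a *matching* of a family $(f_\xi)_{\xi\in\Xi}$ of vectors in $\mathbf C[X]$ we mean a bijection $\Theta:\Xi\to X$ such that $\Theta(\xi)$ has nonzero coefficient in $f_\xi$ for all $\xi$. The main theorem [L22, 0.6(a)] says:

(a) *The vectors $\mathbf s_{H,H'}(p)$ have a unique matching $\Theta$.*

These vectors therefore form a basis, the *second basis*. We call the map $\alpha:\mathcal U_c\to\breve{\mathbf H}_c$, $\Theta(H,H',p)\mapsto(H,H')$, the *parametrization*. It is injective on each Harish-Chandra series [L22, 0.6(b)]. Lusztig also considers the following properties.

(b) The basis vectors have coefficients in $\mathbf N$, and the matched coefficients are $1$.

(c) Their Fourier transforms have coefficients in $\mathbf R_{\ge0}$.

(d) For some order on the basis, the matrix of $A$ is triangular.

The primitive vectors are chosen case by case, and the choices in [L20], [L22] and [L26] differ. In this paper we find, in classical types, all choices for which (a) is true and all parametrizations for which (a)–(d) can be achieved. We then determine in what sense Lusztig's parametrization is canonical. Finally we prove a converse to his theorem, which recovers the second basis of types $B,C$ from the Fourier transform.

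**0.2.** A *word* is a finite sequence of signs $\pm$, regarded as $\pm1$. Its *defect* is the sum of its letters. For a set $\Delta$ of integers of one parity, let $X_N$ be the set of words of length $N$ with defect in $\Delta$. Lengths are taken to have the parity of $\Delta$.

In types $B,C$ we have $\mathcal U_c=X_N$ with $\Delta=1+4\mathbf Z$. The Harish-Chandra series are the fibres of the defect, and each $M(H'/H)$ is some $X_M$. Type $D$ reduces to $\Delta=\{4,8,\dots\}$. This dictionary is given in 1.3 and 1.4.

A *system* is a choice, for each $M$, of a finite list $P_M$ of arbitrary vectors in $\mathbf C[X_M]$, to be used as primitive vectors. It is *admissible* if 0.1(a) holds for every $N$.

We say that $w'$ *covers* $w$ if it is obtained by inserting $+-$ or $-+$ somewhere in $w$. We write $w\sqsubseteq x$ if $x$ is obtained from $w$ by finitely many such insertions. A *family of chains* consists of words $w_{M,d}\in X_M$ of defect $d$, for $d\in\Delta$ and $M\ge|d|$, such that $w_{M+2,d}$ covers $w_{M,d}$. The *type* of a word $x$ of defect $d$ is then $(M,d)$, where $M$ is largest with $w_{M,d}\sqsubseteq x$.

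Our first result holds for every $\Delta$.

(a) **Theorem.** *A system is admissible if and only if there are a family of chains and an indexing $P_M=(p_{M,d})_{d\in\Delta,\,|d|\le M}$ such that:*

*(i) $w_{M,d}$ appears in $p_{M,d}$;*

*(ii) the following graph on the pairs $(M,d)$ has no directed cycle. There is an arrow from $(M,d)$ to $(M+2,d)$, and one from $(M,d)$ to the type of each word other than $w_{M,d}$ appearing in $p_{M,d}$.*

*The matching, hence the parametrization, then depends only on the chains. It is given explicitly in 2.2.*

Condition (ii) holds, for instance, if the other words in $p_{M,d}$ have defect of absolute value $<|d|$. Lusztig's system is of this kind. The proof of (a) is in §2 and §3. It shows that his other two statements [L22, 0.6(b),(c)] are consequences of 0.1(a):

(b) *For every admissible system, $\alpha$ is injective on each Harish-Chandra series. Projecting each basis vector to the series of its matched element gives again a basis (the third basis).*

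**0.3.** In §5 we show that the whole of 0.1(a)–(d) extends to general chains, subject to one necessary restriction.

(a) **Theorem.** *In types $B,C$, a family of chains comes from a system satisfying 0.1(a)–(d) for all $N$ if and only if every $w_{M,1}$ is the alternating word $+-+\cdots-+$. In type $D$, every family of chains comes from such a system.*

Thus on the family $X_N$ of type $B$ or $C$, such systems give exactly $5\cdot7^2\cdot9^3\cdots N^{(N-3)/2}$ different parametrizations.

**0.4.** Let $R$ be reversal of words. It also acts on the pairs $(H,H')$ (see 4.1), and for a cuspidal family it is the involution given by Alvis–Curtis duality. We call $\alpha$ *self-dual* if $\alpha R=R\alpha$.

(a) **Theorem.** *(i) In types $B,C$, Lusztig's parametrization is the only self-dual one coming from an admissible system.*

*(ii) In type $D$ with $|\mathcal G_c|\ge4$, no admissible system gives a self-dual parametrization, even outside the principal series.*

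*(iii) In exceptional types, every admissible system in the sense of 6.1 gives Lusztig's parametrization.*

Parts (i), (ii) are proved in §4 and part (iii) in §6.

**0.5.** We now drop the pairs $(H,H')$ altogether. Let $V$ be a nondegenerate symplectic space of dimension $2n$ over the field $\mathbf F$ with two elements, and let $Ax=2^{-n}\sum_{y\in V}(-1)^{(x,y)}y$ on $\mathbf C[V]$. We regard a subset of $V$ as a graph by joining $x,y$ when $(x,y)=1$. A *circular basis* is a spanning set of $2n+1$ vectors whose graph is a cycle.

To a circular basis Lusztig attaches a family of isotropic subspaces, recalled in 7.1. Their characteristic functions form the second basis in types $B,C$. We call a family *standard* if it consists of all sums $E_1\oplus\dots\oplus E_r$, where $V=V_{(1)}\oplus\dots\oplus V_{(r)}$ is an orthogonal decomposition and $E_j$ runs over Lusztig's family for a circular basis of $V_{(j)}$.

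Let $\mathcal F$ be any set of subsets of $V$. Let $\preceq$ be the partial order on $\mathcal F$ generated by the inclusions $Y\subset Y'$ with $|Y'|=2|Y|$.

(a) **Theorem.** *$\mathcal F$ is standard if and only if:*

*(i) the vectors $1_Y$, $Y\in\mathcal F$, have a unique matching;*

*(ii) for each $Y\in\mathcal F$, $A1_Y$ is a linear combination of the $1_{Y'}$ with $Y\preceq Y'$.*

So the $Sp(V)$-orbits of such bases correspond to the partitions of $n$, and Lusztig's basis is the only one which is not a tensor product. We deduce:

(b) *In types $B,C$, Lusztig's system is the only admissible one whose basis vectors have coefficients in $\{0,1\}$ and satisfy (a)(ii).*

The proofs are in §7. Examples in 7.7 show that $\preceq$ cannot be replaced by inclusion in (a), nor by an unspecified order in (b).

**0.6.** The closest earlier work is Lusztig's. Circular bases and the triangularity of $A$ are from [L20a], and the "only if" part of 0.5(a) is essentially contained there. He gives non-inductive descriptions of his basis in [L24], [L26a], bases for even orthogonal groups in [L22a], [L23], a uniform inductive approach to the pairs $(H,H')$ in [L23a], and revised exceptional bases in [L26]. These papers construct and describe particular bases. Our concern is classification and uniqueness.

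The chains $-\cdots-+\cdots+$ give, up to signs, the familiar cup diagram basis of a tensor power of $\mathbf C^2$; compare [FK]. The polynomials in 5.3 come from the invariant theory of weight enumerators, due to Gleason [G] and Mallows and Sloane [MS].

In exceptional types we prove uniqueness of the parametrization only, not of the basis.

**0.7. Notation.** We write $[a,b]$ for an interval of integers. For $Y\subset X$ we set $1_Y=\sum_{y\in Y}y\in\mathbf C[X]$. A *term* of a vector is an element appearing in it with nonzero coefficient. A bar changes all signs in a word.

## Contents

1. The set $\mathcal B_N$.
2. The bijection $\theta$.
3. From admissible systems to chains.
4. Duality.
5. Positivity and Fourier transform.
6. Exceptional types.
7. The second basis of $\mathbf C[V]$.

## 1. The set $\mathcal B_N$

**1.1.** We use the following standard fact.

(a) *A family of $|X|$ nonzero vectors in $\mathbf C[X]$ has a unique matching if and only if, for some total order on $X$, their largest terms are distinct. The matching is then given by the largest terms, and the vectors form a basis.*

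If $\Theta$ is unique, the relation "$\Theta(\xi')$ is a term of $f_\xi$" has no nontrivial cycle, since $\Theta$ could be permuted along such a cycle. It therefore extends to a total order. The converse follows by induction along the order. We call an order as in (a) *adapted*.

**1.2.** A *diagram* on $[1,N]$ is a set of disjoint pairs $\{a<b\}$, called *arcs*, such that every point strictly between the ends of an arc belongs to an arc lying between those ends. Points on no arc are *free*. Let $\mathcal B_N$ be the set of diagrams and $\mathcal B_N^M$ the subset with $M$ free points.

For $B\in\mathcal B_N^M$ and a word $w$ of length $M$, let $T_B(w)$ be the sum of the $2^{|B|}$ words which read $w$ on the free points and have opposite letters at the ends of each arc. The linear map $T_B$ preserves defects. The images of distinct words have no common term.

For $B'\in\mathcal B_M$, let $B\circ B'$ be obtained by drawing $B'$ on the free points of $B$. Then $T_{B\circ B'}=T_BT_{B'}$.

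Call a word *balanced* if it has defect $0$. A nonempty balanced word has two adjacent opposite letters. Hence the following are equivalent: $w\sqsubseteq x$; the word $x$ is a term of some $T_B(w)$; there is a factorization

(a) $x=u_0w_1u_1\cdots w_Mu_M$ with all $u_i$ balanced.

Here $w_i$ is the $i$-th letter of $w$.

Given a system, let $\Xi_N$ be the set of pairs $(B,p)$ with $B\in\mathcal B_N^M$ and $p\in P_M$ for some $M$. Admissibility means that for each $N$ the vectors $T_B(p)$ have a unique matching $\Theta_N:\Xi_N\to X_N$. The parametrization is $\alpha(\Theta_N(B,p))=B$.

**1.3.** We compare this with [L22]. The space $V_{N-1}$ of that paper is the space of subsets of $[1,N]$ of even size, with $e_i=\{i,i+1\}$ and $(z,z')=|z\cap z'|\bmod2$. We identify a subset $z$ with the word obtained from the alternating word $o=+-+-\cdots$ by changing the letters in the positions $z$. Replacing each interval $[a,b]$ by the arc $\{a,b+1\}$ identifies the set $S_{N-1}$ of [L22, 1.4] with $\mathcal B_N$.

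In types $B,C$ we have $M(\mathcal G_c)=V_{N-1}$ with $N$ odd. This is $X_N$ for $\Delta=1+4\mathbf Z$. The function $\tilde u$ of [L22, 3.9] is $(|d|-1)/2$, so the series are the fibres of the defect $d$ [L22, 6.1].

By [L22, 1.9, 3.7] we have $\breve{\mathbf H}_c=\mathcal B_N$. If $(H,H')$ corresponds to $B$ and $E$ is the span of the arcs of $B$, then $M(H'/H)=E^\perp/E$ is the space of even sets of free points. The map $\mathbf s_{H,H'}$ sends a coset to the formal sum of its elements. Since the $j$-th free point has the parity of $j$, this map is $T_B$.

Lusztig's list $P_M$ consists of the $1_{L_k}$ with $0\le 2k<M$, where $L_k$ is spanned by the pairs $\{j,M+1-j\}$, $j\in[1,k]$. The $j$-th pair contributes $4(-1)^j$ to the defect. Hence $1_{L_k}$ has exactly one term with $|d|=2k+1$, namely the concatenation

(a) $\epsilon^k(\epsilon\bar\epsilon)^{(M-1)/2-k}\epsilon^{k+1}$, where $\epsilon$ is the sign $(-1)^k$.

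Its other terms have smaller $|d|$. The words (a) form a family of chains.

**1.4.** In type $D$, $N$ is even and $M(\mathcal G_c)=V'_{N-1}$ is the set of words with defect in $4\mathbf Z$, modulo $w\sim\bar w$. The series are the fibres of $|d|$, and $d=0$ gives the principal series. By [L22, 2.9, 3.8], the basis vectors are:

(i) $T_B(o)$, where the point $N$ is free in $B$;

(ii) $T_B(p)$, where $B\in\mathcal B_N^M$, $M\ge4$, and $p$ runs over a list $P_M$ in $\mathbf C[V'_{M-1}]$.

In this type a system means an arbitrary choice of the lists in (ii), the vectors (i) being kept.

Normalize the last letter of a balanced word to be $-$, and then delete it. This identifies the principal series with the words of length $N-1$ and defect $1$. The vectors (i) become the $T_B(o)$ with $B\in\mathcal B_{N-1}$. By 2.2 below, with $\Delta=\{1\}$, they have a unique matching onto the principal series.

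Any matching of (i) and (ii) together must therefore use the principal series for (i). So it exists and is unique exactly when this is true of the vectors (ii) with their terms of defect $0$ removed. Taking representatives of positive defect, we are in the situation of 1.2 with $\Delta=\{4,8,\dots\}$.

## 2. The bijection $\theta$

**2.1.** Let $w$ have length $M$. Let $w'$ be obtained by inserting $\eta\bar\eta$ after the first $a$ letters of $w$, where $\eta$ is a sign. Set
$$\sigma_i=-w_{i+1}\quad(0\le i<a),\qquad \sigma_a=-\eta,\qquad \sigma_i=w_i\quad(a<i\le M).$$

Let $B\in\mathcal B_N^M$ have free points $t_1<\dots<t_M$, and put $t_0=0$, $t_{M+1}=N+1$. We define $\theta(B)$ to be the term of $T_B(w)$ in which each arc between $t_i$ and $t_{i+1}$ carries $\sigma_i$ at its left end. We show:

(a) *$\theta$ is a bijection from $\mathcal B_N^M$ onto the set of words $x$ of length $N$ with $w\sqsubseteq x$ and $w'\not\sqsubseteq x$.*

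Call a balanced word *$\sigma$-Dyck* if all its nonzero partial sums have sign $\sigma$. By pairing brackets, such words correspond to diagrams without free points. So we must show that the words in (a) are those having a factorization 1.2(a) with each $u_i$ $\sigma_i$-Dyck, and that this factorization is unique.

Let $w\sqsubseteq x$. Put $h(t)=x_1+\dots+x_t$ and $h_i=w_1+\dots+w_i$. Define $l_0=0$ and $r_M=N$. For $1\le i\le a$, let $l_i$ be the least $t>l_{i-1}$ with $h(t)=h_i$. For $M\ge i>a$, let $r_{i-1}$ be the greatest $t<r_i$ with $h(t)=h_{i-1}$.

Take any factorization 1.2(a), with $w_i$ in position $t_i$. Then $h(t_i)=h_i$ and $h(t_i-1)=h_{i-1}$. By induction, all the $l_i$ and $r_i$ exist, and

(b) $l_i\le t_i$ for $i\le a$, and $r_{i-1}+1\ge t_i$ for $i>a$.

In particular $l_a\le t_a\le t_{a+1}-1\le r_a$. Placing $w_i$ in position $l_i$ for $i\le a$, and in position $r_{i-1}+1$ for $i>a$, therefore gives a factorization 1.2(a). Since $h$ moves by steps $\pm1$, it is the unique factorization in which $u_i$ is $\sigma_i$-Dyck for every $i\ne a$.

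If $h$ takes the value $h_a+\eta$ on $[l_a,r_a]$, then $\eta\bar\eta\sqsubseteq u_a$, so $w'\sqsubseteq x$. Conversely, a factorization for $w'$ gives one for $w$. By (b), the position of the inserted $\eta$ lies in $[l_a,r_a]$, and there $h=h_a+\eta$. Thus $w'\not\sqsubseteq x$ exactly when $u_a$ is $(-\eta)$-Dyck. This proves (a).

Taking $N=M+2$ gives:

(c) *A word of length $M$ has exactly $M+2$ covers.*

Now set
$$\nu(B)=\Big(\sum_{i=1}^a t_i-\sum_{i=a+1}^Mt_i,\ \sum_{\{j<k\}\in B}(k-j)\Big)\in\mathbf Z^2,$$
and order $\mathbf Z^2$ lexicographically. We show:

(d) *If $B'\ne B$ and $x=\theta(B')$ is a term of $T_B(w)$, then $\nu(B')<\nu(B)$.*

By (b), the first coordinate for $B'$ is at most that for $B$, with equality only if the free points agree. Assume that they agree. Let $g_B(t)$ be the number of arcs $\{j<k\}$ of $B$ with $j\le t<k$. For $t_i\le t<t_{i+1}$ we have
$$g_{B'}(t)=|h(t)-h_i|\le g_B(t).$$
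The function $g_B$ determines $B$, and its sum is the second coordinate of $\nu(B)$. This proves (d).

**2.2.** Fix a family of chains. Apply 2.1 to $w=w_{M,d}$ and $w'=w_{M+2,d}$, writing $\theta(B,d)$ for $\theta(B)$. The constant word $w_{|d|,d}$ satisfies $w_{|d|,d}\sqsubseteq x$ for every $x$ of defect $d$. Hence:

(a) *The map $(B,d)\mapsto\theta(B,d)$, defined for $B\in\mathcal B_N^M$, $d\in\Delta$, $|d|\le M$, is a bijection onto $X_N$. The word $\theta(B,d)$ has type $(M,d)$.*

We now prove the "if" part of 0.2(a), with $\Theta_N(B,p_{M,d})=\theta(B,d)$. The coefficient of $\theta(B,d)$ in $T_B(p_{M,d})$ equals that of $w_{M,d}$ in $p_{M,d}$, so this is a matching.

Any other term $x$ is a term of $T_B(y)$ for some term $y$ of $p_{M,d}$. If $y$ has type $(M',d')$, then $x$ has type $(M'',d')$ with $M''\ge M'$. So there are two possibilities. Either a nonempty directed path leads from $(M,d)$ to the type of $x$, or $y=w_{M,d}$ and $x=\theta(B',d)$ with $B'\in\mathcal B_N^M$. In the second case $\nu(B')<\nu(B)$ by 2.1(d).

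By 0.2(a)(ii), we can order the types occurring in $X_N$ so that they decrease along directed paths. Order $X_N$ first by type and then by $\nu$, breaking ties arbitrarily. Then $\theta(B,d)$ is the largest term of $T_B(p_{M,d})$, and 1.1(a) applies.

## 3. From admissible systems to chains

**3.1.** Let an admissible system be given. For $p\in P_M$ put $w_p=\Theta_M(\emptyset,p)$.

Fix an adapted order on $X_N$. For $B\in\mathcal B_N^M$ and $y\in X_M$, let $m_B(y)$ be the largest term of $T_B(y)$. The map $m_B$ is injective, so we can pull the order back to $X_M$. We show:

(a) *The pulled-back order is adapted, and $\Theta_N(B\circ B',p)=m_B(\Theta_M(B',p))$ for $(B',p)\in\Xi_M$.*

If $f$ has largest term $y$ in the pulled-back order, then $T_B(f)$ has largest term $m_B(y)$. The vectors $T_BT_{B'}(p)=T_{B\circ B'}(p)$ have distinct largest terms. Hence so do the vectors $T_{B'}(p)$. Now (a) follows from 1.1(a).

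**3.2.** In particular, $\Theta_N(B,p)=m_B(w_p)$ has the same defect as $w_p$. Let $n_{M,d}$ be the number of $p\in P_M$ for which this defect is $d$. Count the words of length $N$ and defect $d$ in two ways, using $\Theta_N$ and using 2.2(a) for any family of chains. We get
$$\sum_{|d|\le M\le N}n_{M,d}\,|\mathcal B_N^M|=\sum_{|d|\le M\le N}|\mathcal B_N^M|.$$
By induction on $N$, all these $n_{M,d}$ equal $1$. We denote the corresponding $p$ and $w_p$ by $p_{M,d}$ and $w_{M,d}$. We show:

(a) *In every adapted order, $w_{N,d}$ is the smallest word of defect $d$. If $N>|d|$, it covers $w_{N-2,d}$.*

Each word of defect $d$ is some $m_B(w_{M,d})$, so it is the largest of $2^{|B|}$ words of defect $d$. For the smallest word $x_1$ this forces $B=\emptyset$, so $x_1=w_{N,d}$. For the second smallest word $x_2$ it forces $|B|=1$ and $T_B(w_{N-2,d})=x_1+x_2$. This proves (a).

Thus the $w_{M,d}$ form a family of chains. Now $\Theta_N$ is also a matching of the vectors $T_B(w_{M,d})$, whose only matching is $\theta$ by 2.2. Hence $\Theta_N(B,p_{M,d})=\theta(B,d)$.

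**3.3.** It remains to prove 0.2(a)(ii). Suppose that there is a directed cycle, and take $N$ at least as large as every $M$ occurring in it. Fix an adapted order on $X_N$. Let $\mu(M,d)$ be the smallest word of type $(M,d)$, and write $\mu(M,d)=m_B(w_{M,d})$ with $B\in\mathcal B_N^M$. We show that $\mu$ strictly decreases along each arrow of the cycle, which is absurd.

First let $y\ne w_{M,d}$ be a term of $p_{M,d}$. Then $m_B(y)$ is a term of $T_B(p_{M,d})$ other than the largest, so $m_B(y)<\mu(M,d)$. By 3.1(a) it has the same type as $y$. This deals with the arrows given by terms.

Next let $M+2\le N$. Removing an outermost arc, write $B=B_1\circ B_2$ with $B_2\in\mathcal B_{M+2}^M$. By 3.1(a) we have $\mu(M,d)=m_{B_1}(z)$, where $z=\theta(B_2,d)\ne w_{M+2,d}$. Apply 3.2(a) to the order pulled back by $m_{B_1}$. This gives
$$\mu(M,d)>m_{B_1}(w_{M+2,d})\ge\mu(M+2,d).$$
Theorem 0.2(a) is proved.

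**3.4.** We prove 0.2(b). The fibre $\alpha^{-1}(B)$ consists of the words $\theta(B,d)$, which have distinct defects. By 3.2(a), $w_{M,d}$ is the only term of $p_{M,d}$ of defect $d$. So the projected vectors are nonzero multiples of the $T_B(w_{M,d})$, which form a basis by 2.2. In type $D$, adjoining the vectors 1.4(i) preserves both conclusions.

Reading a word $x$ of defect $d$ on the free points of $\alpha(x)$ gives one of the $w_{M,d}$, and each $w_{M,d}$ with $M\le N$ arises in this way. Together with 2.2 this gives:

(a) *The map $\alpha$ on $X_N$ and the words $w_{M,d}$ with $M\le N$ determine each other.*

**3.5.** For example, take $N=5$ and $d=-3$. Let $x_j$ be the word whose only $+$ is in position $j$. The vector attached to the arc $\{i,i+1\}$ has component $x_i+x_{i+1}$ in this series, up to a scalar. Any $x_a$ can be taken as $w_{5,-3}$. The arc is then matched with $x_i$ if $i<a$, and with $x_{i+1}$ if $i\ge a$. The table [L22, 4.3] is the case $a=3$.

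## 4. Duality

**4.1.** The reflection of $[1,N]$ acts on words and on diagrams; this is the involution $R$ of 0.4. On $V_{N-1}$ and $V'_{N-1}$ in types $B,C$ and $D$ respectively, it is given by $e_i\mapsto e_{N-i}$. We show:

(a) *$\alpha$ is self-dual on $X_N$ if and only if all $w_{M,d}$ with $M\le N$ are palindromes.*

If $x$ reads $w_{M,d}$ on the free points of $\alpha(x)$, then $Rx$ reads $Rw_{M,d}$ on the free points of $R\alpha(x)$. So the condition is necessary. Conversely, if it holds, then $R$ permutes the vectors $T_B(w_{M,d})$ and must preserve their unique matching. This proves (a).

The word $w_{6,4}$ has even length and exactly one $-$, so it is not a palindrome. In type $D$ we have $|\mathcal G_c|=2^{N/2-1}$. This proves 0.4(a)(ii).

**4.2.** We show:

(a) *A palindrome $w$ of odd length $M$ is covered by at most one palindrome.*

Form a graph on the $M+2$ covers of $w$ (see 2.1(c)). For each $i\in[0,M]$, draw an edge between the two words obtained by inserting $+-$ and $-+$ after $i$ letters. The edges $i-1$ and $i$ have a common vertex, obtained by replacing $w_i$ by $w_i\bar w_iw_i$. So the graph is connected. It has $M+1$ edges, hence is a tree.

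The involution $R$ acts on this tree and sends the edge $i$ to the edge $M-i$. As $M$ is odd, no edge is fixed. If two vertices were fixed, the path joining them would be fixed. This proves (a).

The words 1.3(a) are palindromes. By (a) they form the only family of palindromic chains, also when the lengths are bounded by $N$. With 4.1(a) and 3.4(a), this proves 0.4(a)(i).

## 5. Positivity and Fourier transform

**5.1.** We first prove the necessity in 0.3(a). The basis vector matched with the smallest element of an adapted order has a single term $z$, so it is primitive. By 0.1(b),(c) we have $(z,y)=0$ for all $y$. Hence $z$ is the zero vector, that is, the word $o$. Thus $w_{N,1}=o$.

**5.2.** For odd $M=2n+1$, let $\mathcal V_M=\mathbf C[V_{M-1}]$. Here
$$Az=2^{-n}\sum_{|z'|\text{ even}}(-1)^{|z\cap z'|}z'.$$
For even $M$, let $\mathcal V_M$ be the space of bar-invariant combinations of words of length $M$ with defect in $4\mathbf Z$. When $M>0$ we identify it with $\mathbf C[V'_{M-1}]$ by sending the class of $w$ to $w+\bar w$. Here $A$ is the restriction of
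$$z\mapsto2^{-M/2}\sum_{z'\subset[1,M]}(-1)^{|z\cap z'|}z'.$$
These formulas give $AT_B=T_BA$. Hence $K_M=\sum_{|B|=1}T_B(\mathcal V_{M-2})$ is an $A$-stable subspace of $\mathcal V_M$.

Let $\mathsf x,\mathsf y$ be indeterminates. For a word $w$ of defect $d$ having $\kappa$ letters $+$ in even positions, set
$$\phi(w)=(-1)^\kappa\,\mathsf x^{(M+d)/2}\mathsf y^{(M-d)/2}.$$
Interchanging adjacent opposite letters changes the sign of $\phi(w)$. Any two words of the same length and defect are connected by such interchanges. It follows that the kernel of $\phi$ on $\mathcal V_M$ is $K_M$; for even $M$ one also averages over the bar involution.

Factoring the following sum over the $M$ positions gives

(a) $\displaystyle\sum_{z'\subset[1,M]}(-1)^{|z\cap z'|}\phi(z')=(-1)^{\lfloor M/2\rfloor}\phi(z)(\mathsf x+\mathsf y,\mathsf x-\mathsf y).$

**5.3.** Let $M\ge2$, with $\Delta$ as in 1.3 or 1.4. In the rest of this section, words are taken modulo the bar involution when $M$ is even. We show:

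(a) *The fixed space of $A$ on $\mathcal V_M/K_M$ has a basis $(F_d)_{d\in\Delta_M}$, where $\Delta_M\subset\{d\in\Delta;\,1<|d|\le M\}$, with the following property. For every word $w$ of defect $d$, one of $\pm F_d$ is the image of $w$ plus an $\mathbf N$-linear combination of words whose defect has absolute value $<|d|$.*

We identify the quotient with $\phi(\mathcal V_M)$. Put
$$r=\mathsf x^2+\mathsf y^2,\qquad g=\mathsf x^2\mathsf y^2(\mathsf x^2-\mathsf y^2)^2.$$
The substitution in 5.2(a) multiplies $r$ by $2$ and $g$ by $16$. It sends $\mathsf x+i\mathsf y$ to $(1+i)(\mathsf x-i\mathsf y)$. We call $|a-b|$ the *level* of $\mathsf x^a\mathsf y^b$, so that $\phi(w)$ has level $|d|$.

Assume first that $M=2n+1$. Let $(t,u)$ be $(\mathsf x,\mathsf y)$ for even $n$ and $(\mathsf y,\mathsf x)$ for odd $n$. Then $\phi(\mathcal V_M)$ consists of the forms of degree $M$ which are even in $u$. By 5.2(a), $A$ sends $f(t,u)$ to the part of $2^{-n}f(t+u,t-u)$ which is even in $u$.

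The forms $r^k\operatorname{Re}(t+iu)^m$ with $m+2k=M$ are an eigenbasis, with eigenvalues $\sqrt2\cos(m\pi/4)$. So the dimension of the fixed space is the number of $m\in[1,M]$ with $m\equiv\pm1\pmod 8$. This is also the number of the following forms:
$$t\,r^{n-4j}g^j\quad(0\le4j\le n),\qquad h\,r^{n-4j-3}g^j\quad(0\le4j\le n-3),$$
where $h=tu^2(t^2-u^2)(3t^2-u^2)$. They are fixed by $A$, because the even parts of $t+u$ and of $h(t+u,t-u)$ are $t$ and $8h$. Their highest levels are $M-4j$ and $M-4j-2$ respectively. In each case this level is attained by one monomial, with coefficient $1$. These levels are distinct and greater than $1$. We take these forms as the $F_d$.

Assume next that $M$ is even. Then $\phi(\mathcal V_M)$ consists of the forms of degree $M$ which are multiplied by $(-1)^{M/2}$ under each of $\mathsf y\mapsto-\mathsf y$ and $\mathsf x\leftrightarrow\mathsf y$. The map $A$ sends $f$ to $(-2)^{-M/2}f(\mathsf x+\mathsf y,\mathsf x-\mathsf y)$.

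If $4\mid M$, an eigenbasis is given by the $r^k\operatorname{Re}(\mathsf x+i\mathsf y)^m$ with $m+2k=M$ and $4\mid m$. Otherwise it is given by the corresponding imaginary parts, with $m>0$. In both cases the eigenvalue is $(-1)^{m/4}$. So the fixed space has the basis
$$r^{M/2-4j}g^j\quad(0\le8j\le M),\qquad\text{respectively}\qquad h'r^{M/2-4j-4}g^j\quad(0\le8j\le M-8),$$
where
$$h'=\tfrac18\operatorname{Im}(\mathsf x+i\mathsf y)^8=\mathsf x^7\mathsf y-7\mathsf x^5\mathsf y^3+7\mathsf x^3\mathsf y^5-\mathsf x\mathsf y^7.$$
The highest levels are $M-4j$, respectively $M-4j-2$. They are positive and distinct, and occur with coefficients $\pm1$. We take these forms as the $F_d$.

In all cases, choose the sign so that the part of highest level of $\pm F_d$ is $\phi(w)$. The lower coefficients are integers, and $\phi$ takes both signs on the words of any level $<M$. So the lower parts are images of $\mathbf N$-linear combinations of words.

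Level $0$ needs one more remark. If $4\mid M$, a class of defect $0$ has image $\pm2(\mathsf x\mathsf y)^{M/2}$. The middle coefficient of $F_d$ is indeed even, because $F_d$ is symmetric and $F_d(1,1)$ is even. If $M\equiv2\pmod4$, there is no middle term. This proves (a).

**5.4.** Fix a family of chains, with $w_{M,1}=o$ in types $B,C$. We define the primitive vectors as follows.

If $d=1$, take $p_{M,1}=o$.

If $|d|>1$ and $d\notin\Delta_M$, take $p_{M,d}=o+w_{M,d}$.

These two kinds of vectors are characteristic functions of subspaces, so their Fourier transforms are nonnegative. The same is true of the vectors 1.4(i).

If $d\in\Delta_M$, let $p$ be a vector given by 5.3(a) for $w=w_{M,d}$. Then $Ap-p\in K_M$. Constant words do not appear in elements of $K_M$, so $Ap$ has nonnegative coefficient at any constant word.

The vector $v=\sum_{i=1}^{M-1}1_{\mathbf Fe_i}$ lies in $K_M$ and involves only the principal series. Its Fourier transform is nonnegative. It is strictly positive at every nonconstant word, since $(z,e_i)=0$ exactly when the letters $i$ and $i+1$ of $z$ differ. We take $p_{M,d}=p+Cv$, with $C\in\mathbf N$ so large that $Ap_{M,d}$ is nonnegative.

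By 0.2(a) this system is admissible and has the given chains. It satisfies 0.1(b) by construction, and 0.1(c) because $AT_B=T_BA$.

**5.5.** It remains to prove 0.1(d). For $m\le N$ of the parity of $N$, let $W_m\subset\mathcal V_N$ be the sum of the images of the $T_B$, where $B$ has at most $m$ free points. We show:

(a) *$W_m$ is spanned by basis vectors.*

For odd $N$ this is clear, since $T_B$ takes basis vectors to basis vectors. For even $N$, $W_m$ is spanned by the $T_B(p_{M,d})$ with $M\le m$ together with its part $W_m^0$ of defect $0$.

The part of defect $0$ of $\mathcal V_M/K_M$ has dimension $1$ if $4\mid M$, and is zero otherwise. Therefore
$$\dim W_m^0\le\sum_{M\le m,\ 4\mid M}|\mathcal B_N^M|=\sum_{M\le m,\ 4\mid M}\big(|\mathcal B_{N-1}^{M-1}|+|\mathcal B_{N-1}^{M+1}|\big),$$
where the equality comes from deleting the point $N$. The last sum counts the vectors 1.4(i) with $M$ or $M+2$ free points. They are linearly independent. They lie in $W_m^0$, because $o\in K_{M+2}$ when $4\mid M$. So they span $W_m^0$, and (a) follows.

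On $W_0$ or $W_1$ we have $A=1$. For $m\ge2$, let $W'_m$ be spanned by $W_{m-2}$ and the $T_B(p_{m,d})$ with $d\in\Delta_m$. Since $A^2=1$, 5.3(a) shows that
$$(A-1)W'_m\subset W_{m-2},\qquad (A+1)W_m\subset W'_m.$$
All these spaces are spanned by basis vectors, so $A$ is triangular. Theorem 0.3(a) is proved. The count following it results from 2.1(c) and 3.4(a).

## 6. Exceptional types

**6.1.** Here $\mathcal G_c$ is a symmetric group $S_m$ with $m\le5$, and $\breve{\mathbf H}_c$ is as in [L22, 5.2–5.5]. Each $H'/H$ is one of $S_k$, $S_2\times S_3$, $S_2\times S_2$. The last two occur only with $H=1$.

A *system* now consists of arbitrary finite lists $P(S_k)$ in $\mathbf C[M(S_k)]$ containing $\mathbf 1=(1,1)$, the list $P(S_2\times S_3)=P(S_2)\boxtimes P(S_3)$, and a list $P(S_2\times S_2)$ of any three vectors in the span of $P(S_2)\boxtimes P(S_2)$. It is *admissible* if 0.1(a) holds for all $m\le5$. The choices in [L22, 5.7] and [L26, 2.1] are systems in this sense.

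The *twist* of $(g,\rho)$ is the scalar by which $g$ acts in $\rho$. The maps $\mathbf s=\mathbf s_{H,H'}$ preserve twists, since inflation and induction do. For $2\le k\le5$ and a primitive $k$-th root of unity $\zeta$, exactly one element $y_\zeta\in M(S_k)$ has twist $\zeta$. It is supported on the $k$-cycles.

The fibres of Lusztig's parametrization are the rows of the tables [L22, 5.9–5.13]. We use the following facts from these tables. The first entry of each row is a term of $\mathbf s(\mathbf 1)$. The remaining entries are:

(i) if $H'/H=S_k$ with $k\ge2$, one term of each $\mathbf s(y_\zeta)$;

(ii) if $H'/H=S_2\times S_3$, one term of each of $\mathbf s(y_{-1}\boxtimes\mathbf 1)$, $\mathbf s(\mathbf 1\boxtimes y_\zeta)$ and $\mathbf s(y_{-1}\boxtimes y_\zeta)$, with $\zeta$ of order $3$;

(iii) if $H'/H=S_2\times S_2$, a term of $\mathbf s(y_{-1}\boxtimes\mathbf 1)$, and the term $(g'_2,\epsilon)$ of $\mathbf s(y_{-1}\boxtimes y_{-1})$. Here $g'_2$ is a double transposition and $\epsilon$ has degree $1$.

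**6.2.** We show by induction on $m$ that, for an admissible system:

(a) *The fibres of $\alpha$ for $S_m$ are the rows of the table. For $m\ge2$, the list $P(S_m)$ consists of $\mathbf 1$ and of vectors $p_\zeta$, one for each $\zeta$ of order $m$, such that $y_\zeta$ is a term of $p_\zeta$.*

For $m=1$ we must have $P(S_1)=(\mathbf 1)$. Let $m\ge2$. We first match the vectors belonging to a pair $(H,H')\ne(1,S_m)$ with the entries of its row. This is clear when $H=H'$.

In cases (i) and (ii), the elements $y_\zeta$, $y_{-1}\boxtimes\mathbf 1$, $\mathbf 1\boxtimes y_\zeta$, $y_{-1}\boxtimes y_\zeta$ are the only terms of their twist in $p_\zeta$, $p_{-1}\boxtimes\mathbf 1$, $\mathbf 1\boxtimes p_\zeta$, $p_{-1}\boxtimes p_\zeta$ respectively. So their images cannot be cancelled, and we obtain the required matching.

In case (iii), the two factors are interchanged by a conjugation in $S_m$. Our three vectors are linearly independent by 1.1(a), so they have the same span as
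$$\mathbf s(\mathbf 1),\qquad\mathbf s(p_{-1}\boxtimes\mathbf 1),\qquad\mathbf s(p_{-1}\boxtimes p_{-1}).$$
The entries of the row are supported on $1$, on a transposition and on $g'_2$. Hence their coefficients in these three vectors form a triangular matrix. The first two diagonal entries are nonzero as before. The third is nonzero because, by Frobenius reciprocity, $y_{-1}\boxtimes y_{-1}$ is the only element whose image has the term $(g'_2,\epsilon)$. So the corresponding matrix for our three vectors is invertible. A nonzero summand of its determinant gives the required matching.

Counting now shows that $P(S_m)$ has as many members as the row of $(1,S_m)$, which consists of $\mathbf 1$ and the $y_\zeta$ with $\zeta$ of order $m$. No other group $H'/H$ has an element of order divisible by $m$. Thus $\Theta$ must match these $y_\zeta$ with members of $P(S_m)$, and it matches $\mathbf 1$ with itself.

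Together with the matchings found above, this gives a matching of all the vectors which respects the rows. By uniqueness it is $\Theta$. This proves (a), hence 0.4(a)(iii).

## 7. The second basis of $\mathbf C[V]$

**7.1.** Let $V$ be as in 0.5. For $e\in V-\{0\}$ put $V_e=e^\perp/\mathbf Fe$. The map $\mathbf C[V_e]\to\mathbf C[V]$ which sends a coset to the formal sum of its elements is injective and commutes with $A$.

If $e$ belongs to a circular basis $C$ and $n\ge2$, then $V_e$ has a circular basis. It consists of the elements of $C-\{e\}$ orthogonal to $e$, together with their sum. Lusztig's family for $C$ is defined inductively. It consists of $0$ and of the inverse images in $e^\perp$ of the members of the families for the various $V_e$, $e\in C$. For the zero space it is $\{0\}$.

For $C=\{e_1,\dots,e_{2n},\sum_i e_i\}$, the characteristic functions of these subspaces form the basis of 1.3; see [L20a] and [L24, 2.1]. In particular 0.5(a)(i) holds.

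By induction, every member $E$ satisfies $0\preceq E$. So 0.5(a)(ii) holds for $Y=0$, and for the other members it follows by induction from the $V_e$. Both conditions pass to direct sums, using a lexicographic order for (i). This proves the "only if" part of 0.5(a).

A standard family has $|V|$ members. Its lines are spanned by the elements of its circular bases, so it is determined by its lines.

**7.2.** Now let $\mathcal F$ satisfy 0.5(a)(i),(ii). We show:

(a) *The members of $\mathcal F$ are isotropic subspaces, and $0\in\mathcal F$.*

All members are nonempty by (i). If $Y$ is maximal for $\preceq$, then $A1_Y=\pm1_Y$. The coefficient at $0$ shows that the sign is $+$ and that $|Y|=2^n$. The coefficient at $x\in Y$ then shows that $(x,Y)=0$. Hence $Y$ is a Lagrangian subspace.

Let $Y$ be any member, and let $U$ be its span. Every $Y'\succeq Y$ lies in a Lagrangian subspace containing $Y$, hence in $U^\perp$. By (ii), $A1_Y$ is supported on $U^\perp$. So $1_Y$ is invariant under translation by $U$, and $Y=U$.

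Finally, by 1.1(a) some member has just one element. This proves (a).

It now suffices to prove the following statement, in which $\mathcal F$ is not assumed to give a basis.

(b) *Let $V$ be totally ordered. Let $\mathcal F$ be a set of isotropic subspaces with distinct largest elements, satisfying 0.5(a)(ii). Assume that $0\in\mathcal F$ and that $0\preceq E$ for all $E\in\mathcal F$. Then $\mathcal F$ is standard.*

Indeed, in the situation of (a) we can apply (b) to $\{E\in\mathcal F;\,0\preceq E\}$. This set then has $|V|$ members, so it is all of $\mathcal F$.

**7.3.** We prove 7.2(b) by induction on $n$, the case $n=0$ being trivial. The proof ends in 7.6. Let $S$ be the set of $e\ne0$ with $\mathbf Fe\in\mathcal F$. For $e\in S$ put
$$\mathcal F_e=\{E/\mathbf Fe;\ \mathbf Fe\preceq E\},$$
and order $V_e$ by the larger element of each coset. Then $\mathcal F_e$ satisfies the hypotheses of 7.2(b), so it is standard. In particular, every element of $V_e$ is the largest element of a member of $\mathcal F_e$.

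Call $e\in S$ a *descent* of $x\in V$ if $(x,e)=0$ and $x+e<x$. In this case, by what we have just seen, $x$ is the largest element of a member $E_x$ of $\mathcal F$ containing $e$. Since largest elements are distinct, $E_x$ does not depend on $e$. Hence:

(a) *The descents of $x$ all lie in $E_x$, so they are pairwise orthogonal.*

We show:

(b) *If $I\subset S$ consists of pairwise orthogonal vectors, then its span $U$ lies in $\mathcal F$, and $I$ is linearly independent.*

We may assume that $I\ne\emptyset$. Among the cosets of $U$ in $U^\perp$, choose the one whose largest element $x$ is smallest. Every $e\in I$ is a descent of $x$, so $U\subset E_x\subset U^\perp$. Thus $E_x$ is a union of cosets of $U$, each with largest element $\le x$. It is therefore a single coset, and $E_x=U$.

Suppose that $I$ is minimal among linearly dependent sets, and put $m=|I|\ge3$. Its subsets with at most $m-2$ elements span distinct proper subspaces of $U$. Together with $U$, they give $2^m-m$ members of $\mathcal F$. Their largest elements are distinct and lie in $U$. But $|U|=2^{m-1}<2^m-m$. This contradiction proves (b).

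**7.4.** We now study the graph $S$. We show:

(a) *If $f_1,\dots,f_m$ ($m\ge3$) is an induced cycle in $S$, then $m$ is odd and $\sum_jf_j=0$.*

Take indices modulo $m$. If $\sum_{j\in J}f_j=0$, pairing with $f_j$ shows that $j-1\in J$ if and only if $j+1\in J$. By 7.3(b), $J$ cannot consist of every second vertex. So the only possible nontrivial relation is the full sum.

Suppose that (a) fails. Then either the $f_j$ are independent or $m$ is even. In both cases there is $x_0\in V$ with
$$(x_0,f_m)=(x_0,f_1)=0,\qquad (x_0,f_j)=1\quad(1<j<m).$$
Define $x_j=x_{j-1}+f_j$. By induction, $(x_j,f_i)=0$ exactly when $i\equiv j$ or $i\equiv j+1$. The sequence $(x_j)$ is periodic, with period dividing $2m$. Its largest member $x_j$ has both $f_j$ and $f_{j+1}$ as descents. These are not orthogonal, contrary to 7.3(a). This proves (a).

We show:

(b) *An induced cycle $C$ is a connected component of $S$.*

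Suppose that $f\in S-C$ has a neighbour in $C$. The sum of $C$ is zero, so $f$ has an even number of neighbours in $C$. They cut $C$ into an even number of paths, of odd total length. One of these paths therefore has even length.

If the ends of this path were not adjacent, it would form with $f$ an induced cycle of even length, contrary to (a). So $f$ has exactly two neighbours in $C$, and they are adjacent; call them $f_1,f_2$. Applying (a) to the triangle $f,f_1,f_2$ gives $f=f_1+f_2$. If $|C|=3$, then $f\in C$. If $|C|>3$, then $(f,f_3)=1$. Both are impossible, and (b) follows.

**7.5.** Thus $S$ is the disjoint union of odd cycles $C_1,\dots,C_r$ and a forest $S'$. Each $C_j$ is a circular basis of its span, which is nondegenerate. Let $V^0$ be the sum of these mutually orthogonal spans, and put $V'=(V^0)^\perp$. Then $S'\subset V'$. We show:

(a) *$V'=0$.*

First, $S'$ is linearly independent. Indeed, if a subset $J$ has sum zero, each vertex of $J$ has an even number of neighbours in $J$. Since $J$ is a forest, it has no edges. So $J=\emptyset$ by 7.3(b).

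If $V'\ne0$, we can therefore choose $z\in V'-\{0\}$ with $(z,e)=1$ for all $e\in S'$.

Let $Q$ be the quadratic form on $V^0$ with polarization $(\,,)$ which equals $1$ on every $C_j$. It exists: if $Q=1$ on $m-1$ consecutive vertices of an $m$-cycle, then its value on their sum is $(m-1)+(m-2)=1$ in $\mathbf F$. Writing $f(x)$ for the coefficient of $x$ in $f\in\mathbf C[V]$, define
$$\lambda(f)=\sum_{y\in V^0}(-1)^{Q(y)}f(z+y).$$

We claim that $\lambda(1_E)=0$ for all $E\in\mathcal F$. For $E=0$ this holds because $z\notin V^0$. Any other $E$ contains some $e\in S$, and then $E\subset e^\perp$. If $e\in S'$, then $E$ does not meet $z+V^0$. If $e\in C_j$, translation by $e$ preserves $E\cap(z+V^0)$. On this set $(y,e)=0$, so $Q(y+e)=Q(y)+1$ and the summands cancel in pairs. This proves the claim.

By 0.5(a)(ii) it follows that $\lambda(A1_{\{0\}})=0$. But
$$\lambda(A1_{\{0\}})=2^{-n}\sum_{y\in V^0}(-1)^{Q(y)}=\pm2^{-n}|V^0|^{1/2}\ne0.$$
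This contradiction proves (a).

**7.6.** Let $e\in S$, say $e\in C_1$. By 7.3(b), the image in $V_e$ of each element of $S-\{e\}$ orthogonal to $e$ spans a line of $\mathcal F_e$. These images form the cycles $C_2,\dots,C_r$ and a path $\Pi$ with $|C_1|-3$ vertices. The path is a basis of the orthogonal complement of those cycles in $V_e$.

Since $\mathcal F_e$ is standard, its circular bases must be $C_2,\dots,C_r$ and, if $\Pi\ne\emptyset$, the path $\Pi$ together with its sum. So $\mathcal F_e$ is determined by $S$ and $e$.

Every nonzero member of $\mathcal F$ comes from some $\mathcal F_e$, so $\mathcal F$ is determined by $S$. By 7.1, the standard family attached to $C_1,\dots,C_r$ satisfies the hypotheses of 7.2(b), for a suitable order, and has the same set $S$. Hence it equals $\mathcal F$. This proves 7.2(b) and Theorem 0.5(a).

We now prove 0.5(b). For such a system, every basis is standard by 0.5(a). It contains $1_{\{0\}}=o$, which has a single term and so is primitive. The basis of $\mathbf C[V_{N-1}]$ therefore contains the vectors $T_B(o)$ with $|B|=1$, that is, the $1_{\mathbf Fe_i}$ for $i\in[1,N-1]$. These $e_i$ span $V_{N-1}$ and form a connected graph. So there is a single circular basis, namely $\{e_1,\dots,e_{N-1},\sum_ie_i\}$. Thus all the bases are Lusztig's, and by induction on $N$ so are the lists $P_N$.

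**7.7.** We end with the two examples mentioned in 0.5.

Let $V$ be the orthogonal sum of two planes, with nonzero vectors $a_1,a_2,a_3$ and $b_1,b_2,b_3$. In the standard family for this decomposition, replace the line $\mathbf Fb_3$ by the Lagrangian subspace $\{0,a_1+b_1,a_2+b_2,a_3+b_3\}$. The largest elements are distinct for an order of the form
$$0;\quad a_i;\quad b_1,b_2;\quad a_i+b_j\ (j\le2);\quad a_3+b_3;\quad b_3;\quad a_1+b_3,\ a_2+b_3.$$
For each remaining line, the family contains all three Lagrangian subspaces through it. Hence $A$ is triangular for inclusion. The family is not standard, because its graph $S$ is the union of a triangle and an edge.

Next let $N\ge7$ be odd. In Lusztig's list $P_N$, replace $L_2$ by the span of $\{2,N-1\}$ and $\{3,N-2\}$. This changes neither the term of defect $5$ nor the image under $\phi$, and the other terms still have $|d|<5$. The new system is admissible by 0.2(a). It consists of characteristic functions of isotropic subspaces and is stable under $R$. The matrix of $A$ on each $\mathcal V_M/K_M$ is unchanged, so the filtration by the spaces $W_m$ of 5.5 gives 0.1(d). Thus 0.1(a)–(d) and self-duality determine the parametrization, but not the basis.
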